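# Fully data-driven minimax estimation for irregularly sampled Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the jump density of a Lévy process observed at arbitrary deterministic times. The risk bound of Kappus (2015) for this problem requires weights and a bandwidth that depend on the unknown process. We construct a fully data-driven estimator that attains this bound at its best cutoff, with no logarithmic loss and with $2+\epsilon$ moments instead of four. No estimator can do so uniformly with two moments only, or without a bound on the observation gaps. For polynomially and exponentially decaying characteristic functions we also determine the minimax rate for every sampling design, with unrestricted gaps, and attain it adaptively.

## 1 Introduction

Estimating a Lévy measure from low frequency data is a deconvolution problem in which the noise distribution is itself unknown (Neumann and Reiß, 2009). Most of the literature concerns equidistant observations, or stationary random time changes as in Belomestny (2011).

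Kappus (2015) treats deterministic irregular sampling. Let $\Delta_j\le\Delta_{\max}$ be the gaps, $\phi_j$ the characteristic functions of the increments, and $g(x)=x\eta(x)$, where $\eta$ is the Lévy density. Under a fourth moment condition, her main theorem states that

$$
\mathbb E\|\hat g_h-g\|^2_{L^2(\Omega)}\le 2\|g-\mathsf K_h*g\|^2_{L^2(\Omega)}+C\int\frac{|\mathcal F\mathsf K(hu)|^2}{q(u)}\,du,\qquad q=\sum_j\Delta_j|\phi_j|^2. \tag{1}
$$

Here $\hat g_h$ uses the unknown weights $\overline{\phi_j}$. That paper mentions, without proof, a feasible version with a logarithmic loss. It also proposes an iterative algorithm with cross-validation, for which no risk bound is given. Lower bounds are sketched for polynomially decaying characteristic functions.

The adaptive low frequency results known to us require equidistant data. Comte and Genon-Catalot (2010) use prior information on the decay of the characteristic function. Kappus (2014) avoids this for linear functionals, at the price of an exponential moment and a logarithmic loss. For compound Poisson processes, Duval and Kappus (2018) adapt up to a logarithm and Coca (2018) attains the exact rates. Duval, Jalal and Mariucci (2024) estimate a different object, the density of the increments.

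We obtain the following results.

- The weights can be estimated for every design and every square integrable Lévy process (Theorem 1).
- One data-driven estimator attains (1) on the whole line, at the best spectral cutoff and up to a constant factor (Theorem 3). Neither its moment condition nor its bound on the gaps can be dropped (Theorem 6).
- A variant is adaptively minimax over the polynomial and exponential classes of Kappus (2015), with constants independent of the design (Proposition 4 and Theorem 5).

The main difficulty is the phase of the weights. With irregular gaps there is no empirical characteristic function whose logarithm could be followed. We instead choose a Lipschitz path that fits the data at most frequencies, and show by a measure argument that it stays near the true phase.

Several tools are borrowed. The weighted ratio is due to Kappus (2015), and the truncated denominator to Neumann (1997). Blockwise selection follows Cavalier and Tsybakov (2002) and Efromovich (2008). Lemma 7 is an argument of Salem–Zygmund (1954) type, and Lemma 11 adapts a computation of Neumann and Reiß (2009). The packing in Section 4.3 uses Šidák's inequality in the manner of Gluskin (1989). The two-point obstruction to adaptation is in the spirit of Brown and Low (1996).

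Section 2 describes the model and Section 3 states the results. All proofs are in Section 4.

## 2 Statistical model, assumptions and notation

A Lévy process $X$ with $\mathbb EX_1^2<\infty$ is observed at $0=t_0<\dots<t_n=T$. Put $\Delta_j=t_j-t_{j-1}$ and $Z_j=X_{t_j}-X_{t_{j-1}}$, and write

$$
\phi_j(u)=\mathbb Ee^{iuZ_j}=e^{\Delta_j\Psi(u)},\qquad \Psi=-\rho+i\theta,\qquad G=\Psi'/i.
$$

Then $|\rho'|,|\theta'|\le|G|$ and $\mathbb E[Z_je^{iuZ_j}]=\Delta_jG(u)\phi_j(u)$. When estimating $g$ we assume:

**(A)** $\Psi(u)=\int(e^{iux}-1)\eta(x)\,dx$, with $g(x)=x\eta(x)$ integrable.

In that case $G=\mathcal Fg$, where $\mathcal Fg(u)=\int e^{iux}g(x)\,dx$. Let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$, and define $g_m$ by $\mathcal Fg_m=G\,1_{[-m,m]}$. The class $\mathcal L(\epsilon,K)$ consists of the processes satisfying (A) and

$$
\int(|x|+|x|^{2+\epsilon})\,\eta(x)\,dx+\|g\|^2\le K.
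$$

To allow long gaps, put $\omega_j=\Delta_j$ if $\Delta_j\le1$ and $\omega_j=(1+\log\Delta_j)^{-2}$ otherwise. Set

$$
J(s)=\sum_j\omega_je^{-2\Delta_js},\qquad Q(u)=J(\rho(u))=\sum_j\omega_j|\phi_j(u)|^2,\qquad V(u)=\int_0^u\frac{dz}{Q(z)}.
$$

We always have $Q\le q\le T$. If all gaps are at most $\tau\ge1$, then $q\le\tau(1+\log\tau)^2Q$.

The Lebesgue measure of a set $S$ is $|S|$. The constants $c,C>0$ may change from line to line. They depend on the design only through $\tau$, and only where such a bound is assumed.

## 3 Estimation of the jump dynamics

### 3.1 Estimation procedure and non-asymptotic risk bounds

The function $J$ is a known decreasing bijection from $\mathbb R$ to $(0,\infty)$. For integers $k\ge0$, define $\rho_k$ by $J(\rho_k)=2^k$, and put $W_k=\exp(2^{k/3})$. Our candidate weights are

$$
w_j(k,t)=2^{-k/2}\omega_je^{-\Delta_j(\rho_k+it)},\quad t\in\mathbb R.\qquad\text{They satisfy}\quad\sum_j\frac{|w_j(k,t)|^2}{\omega_j}=1. \tag{2}
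$$

Fix $N\ge2$. Independently of $X$, give the increments independent uniform labels $\ell_j\in\{0,\dots,N-1\}$. Put

$$
D_l(u;k,t)=N\sum_{\ell_j=l}w_j(k,t)e^{iuZ_j},\qquad P_l(u;k,t)=N\sum_{\ell_j=l}w_j(k,t)\frac{Z_j}{\Delta_j}e^{iuZ_j}.
$$

**Step 1: local fit.** For a frequency $z\ge0$ and a phase $y\in\mathbb R$, let

$$
M_k(z,y)=\max_{|t-y|\le W_k}\operatorname{Re}D_0(z;k,t).
$$

Let $\kappa(z,y)$ be the largest $k$ with $M_k(z,y)\ge2^{k/2-1}$, or $0$ if there is none. It is bounded, since $|D_0|\le N\sqrt T$. We call $y$ *accepted at $z$* if, for $k=\kappa(z,y)$,

$$
\operatorname{Re}D_0(z;k,y)\ge M_k(z,y)-3\cdot2^{k/4}.
$$

**Step 2: phase tracking.** Enumerate the piecewise linear paths $\vartheta$ on $[0,\infty)$ that start at $0$ and have finitely many rational vertices and rational slopes. For $u\ge0$, give each path the cost

$$
\operatorname{Lip}(\vartheta)+|\{z\in[0,u]:\vartheta(z)\text{ is not accepted at }z\}|.
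$$

Let $\hat\vartheta_u$ be the first path whose cost is within $1$ of the infimum. Put $\hat k(u)=\kappa(u,\hat\vartheta_u(u))$ and $\hat v(u)=2^{-\hat k(u)}$. Let $\hat t(u)$ be the smallest maximiser in $M_{\hat k(u)}(u,\hat\vartheta_u(u))$.

**Step 3: the ratio.** Write $D_l(u)$ and $P_l(u)$ for the statistics evaluated at $(\hat k(u),\hat t(u))$. Set

$$
\hat G(u)=\frac{P_1(u)}{D_1(u)}\,1\{|D_1(u)|\ge2^{\hat k(u)/2}/6\},\qquad \hat G(-u)=\overline{\hat G(u)}.
$$

By Jensen's inequality, averaging any of our estimators over the labels removes the randomisation without increasing the risk.

**Theorem 1.** *For $u\ge0$, let $A(u)=\sup_{[0,u]}|G|$ and $\Lambda(u)=\log^3(e+A(u)+\min\{u,V(u)\})$. For every design and every square integrable Lévy process,*

$$
\mathbb E|\hat G(u)-G(u)|^2\le C\,\Lambda(u)\,\frac{\mathbb EX_1^2+|G(u)|^2}{Q(u)},
$$

*where $C$ depends only on $N$.*

Under (A) we have $A(u)\le\|g\|_{L^1}$, so Plancherel's formula gives the following.

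**Corollary 2.** *Assume (A). Let $\Omega$ be an interval with $g\in L^2(\Omega)$, and let $\mathcal F\mathsf K$ be bounded and supported in $[-1,1]$. Then $\hat g_h=\mathcal F^{-1}(\mathcal F\mathsf K(h\,\cdot)\hat G)$ satisfies*

$$
\mathbb E\|\hat g_h-g\|^2_{L^2(\Omega)}\le2\|g-\mathsf K_h*g\|^2_{L^2(\Omega)}+C\log^3(e+V(1/h))\int\frac{|\mathcal F\mathsf K(hu)|^2}{Q(u)}\,du,
$$

*where $C$ depends only on $N$ and on an upper bound for $\int(|x|+x^2)\eta$.*

The logarithmic factor is bounded whenever the variance term $V(1/h)$ of the spectral cutoff is bounded. In that range, and for bounded gaps, a feasible estimator therefore satisfies (1) under two moments.

### 3.2 Data-driven selection of the frequencies

Fix $\epsilon>0$, and take $L=\lceil4+4/\epsilon\rceil$ and $N=2L+2$. Let $\hat V(u)=\int_0^u\hat v$. Given a set $\mathcal A\subset[0,\infty)$, define for $i\ge0$

$$
v_i=2^{-i-1},\qquad B_i=\{u\in\mathcal A:v_i<\hat V(u)\le2v_i\}.
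$$

The block $B_i$ is retained if

$$
U_{i,s}:=\operatorname{Re}\int_{B_i}\hat v\,P_{2s}\overline{P_{2s+1}}\,du\ge v_i\qquad\text{for all }s=1,\dots,L.
$$

The estimator of $g$ has Fourier transform $\hat G$ on the retained blocks and their reflections, and $0$ elsewhere. We denote it by $\hat g$ when $\mathcal A=[0,\infty)$, and by $\hat g^\circ$ when $\mathcal A=\{u\ge0:u\hat v(u)\le1\}$. Neither estimator uses $K$ or $\tau$.

**Theorem 3.** *Let $X\in\mathcal L(\epsilon,K)$ with $\epsilon>0$.*

*(i) If all gaps are at most $\tau$, then*

$$
\mathbb E\|\hat g-g\|^2\le C(\epsilon,K,\tau)\inf_{m\ge1}\Big\{\|g-g_m\|^2+\int_{-m}^m\frac{du}{q(u)}\Big\}.
$$

*(ii) For every design,*

$$
\mathbb E\|\hat g^\circ-g\|^2\le C(\epsilon,K)\inf_{m\ge1}\Big\{\|g-g_m\|^2+\frac{m}{\min_{[0,m]}Q}+\frac1m\Big\}.
$$

**Discussion.** Up to constants, the expression in (i) is the right-hand side of (1) for the sinc kernel, minimised over $h\le1$. There is no remainder term, and nothing is assumed about the decay or monotonicity of $|\phi_j|$. The construction is theoretical: we have not optimised the constants or the computational cost of Step 2.

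### 3.3 Rates of convergence

Let $\mathcal G$ be the class of processes satisfying (A) and

$$
\int(|x|+x^4)\eta\le K,\qquad \rho\le\bar\rho,\qquad |\mathcal Fg(u)|\le K|u|^{-a}.
$$

We consider three cases, which are global classes of Kappus (2015). In each, $\beta,c_\phi>0$.

- **(pol)** $\bar\rho(u)=\frac\beta2\log(1+c_\phi u^2)$ and $a=1$.
- **(exp)** $\bar\rho(u)=b_\phi+c_\phi|u|^\alpha$ and $a=1-\alpha$, with $b_\phi\ge0$ and $0<\alpha<\frac12$.
- **(cp)** $\bar\rho=b_\phi>0$ and $a>\frac12$.

Let $m^*$ be the smallest $m\ge1$ such that

$$
\sum_j\Delta_je^{-2\Delta_j\bar\rho(m)}\le m^{2a}. \tag{3}
$$

**Proposition 4.** *Take $\epsilon=2$. In cases (pol) and (exp), for every design,*

$$
\sup_{\mathcal G}\mathbb E\|\hat g^\circ-g\|^2\le C(m^*)^{1-2a}.
$$

*If the gaps are at most $\tau$, the same bound holds for $\hat g$ in all three cases.*

### 3.4 Lower bounds

Infima below are over all estimators, which may be randomised and may depend on the design.

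**Theorem 5.** *Let $K$ be large enough in terms of the other class parameters. In cases (pol) and (exp), for every design,*

$$
\inf_{\tilde g}\sup_{\mathcal G}\mathbb E\|\tilde g-g\|^2\ge c(m^*)^{1-2a}.
$$

*The same holds in case (cp) if the gaps are at most $\tau$.*

**Examples.**

(i) For a fixed gap $\Delta$, the minimax rates are $T^{-1/(2+2\beta\Delta)}$, $(\log T)^{-(1-2\alpha)/\alpha}$ and $T^{-(2a-1)/(2a)}$ respectively.

(ii) Along an infinite sequence of gaps, uniformly consistent estimation over (pol) or (exp) is possible if and only if $\sum_j\Delta_je^{-s\Delta_j}=\infty$ for every $s>0$. Indeed, this is the condition for $m^*\to\infty$. It fails for $\Delta_j=\log(j+1)$ and holds for $\Delta_j=\sqrt{\log(j+1)}$.

The last result concerns the hypotheses of Theorems 1 and 3. Put $R(g)=\inf_{m\ge1}\{\|g-g_m\|^2+V(m)\}$. Since $Q\le q$, this is at least half the infimum in Theorem 3(i).

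**Theorem 6.** *For a sufficiently large absolute constant $K$, the quantity*

$$
\inf_{\tilde g}\sup_{\mathcal L(\epsilon,K)}\frac{\mathbb E\|\tilde g-g\|^2}{R(g)}
$$

*is unbounded in each of the following cases:*

*(i) $\epsilon=2$, and the design is arbitrary;*

*(ii) $\epsilon=0$, and the design ranges over those with gaps at most $1$.*

*(iii) Moreover, no estimator satisfies Theorem 1 with $\Lambda(u)$ replaced by a locally bounded function of $A(u)$ alone, even for gaps in $[\frac12,1]$.*

We do not determine the minimax rate of (cp) for unbounded gaps, nor whether the logarithm in $\omega_j$ is needed. That logarithm does not affect the rates above.

## 4 Proofs

### 4.1 Preliminaries

Let $\mathcal C$ be the $\sigma$-field generated by the labels and the increments with label $0$. Put

$$
d(u;k,t)=\sum_jw_j(k,t)\phi_j(u),\qquad d_l(u;k,t)=N\sum_{\ell_j=l}w_j(k,t)\phi_j(u).
$$

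When $Q(u)\ge1$, let $k(u)=\lfloor\log_2Q(u)\rfloor$, so that $\rho(u)\le\rho_{k(u)}$. By (2) and the Cauchy–Schwarz inequality,

$$
|d(u;k,t)|\le d(u;k,\theta(u))\le\sqrt{Q(u)},\qquad d(u;k(u),\theta(u))\ge2^{k(u)/2}. \tag{4}
$$

Let $\mathcal R(u)\in\mathcal C$ be the event that

$$
|D_0-d|\le2^{k/4}\quad\text{and}\quad\max_l|d_l-d|\le2^{k/4}
$$

at $(u;k,t)$, for all $k\ge k(u)$ and all $|t-\theta(u)|\le2W_k$.

**Lemma 7.** *If $Q(u)\ge1$, then $\mathbb P(\mathcal R(u)^c)\le Ce^{-c\sqrt{Q(u)}}$.*

*Proof.* Each difference has the form $S(t)=\sum_jw_j(k,t)\xi_j$, with independent centred variables $|\xi_j|\le N+1$. For $s\ge0$, let $S_s$ be the sum over those $j$ with $2^s\le1+\log^+\Delta_j<2^{s+1}$. For these indices, $\sum|w_j|^2\le4^{-s}$ by (2), and $\Delta_j\le\exp(2^{s+1})$.

For $p\ge2^{s+1}$, Hoeffding's inequality gives

$$
\|S_s(t)\|_{L^p(\mathbb P)}\le C2^{-s}\sqrt p,\qquad \|S_s'(t)\|_{L^p(\mathbb P)}\le C2^{-s}\sqrt p\,e^p.
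$$

On an interval $I$ of length one,

$$
\sup_I|S_s|^p\le\int_I\big(|S_s|^p+p|S_s|^{p-1}|S_s'|\big).
$$

By Hölder's inequality, $\|\sup_I|S_s|\|_{L^p(\mathbb P)}\le C2^{-s}\sqrt{p\vee2^{s+1}}$ for all $p\ge2$. Summing over $s$ gives $\|\sup_I|S|\|_{L^p(\mathbb P)}\le C\sqrt p$. Hence $\mathbb P(\sup_I|S|>x)\le Ce^{-cx^2}$. A union bound now yields

$$
\mathbb P(\mathcal R(u)^c)\le C\sum_{k\ge k(u)}\exp(2^{k/3}-c2^{k/2}),
$$

which implies the claim. ∎

Define probability weights $\pi_{kj}=2^{-k}\omega_je^{-2\Delta_j\rho_k}$, and put

$$
H_k(t)=\sum_j\pi_{kj}(1-\cos\Delta_jt),\qquad\delta_k=24\cdot2^{-k/4}.
$$

**Lemma 8.** *Suppose that $Q(z)\ge2^{20}$, that $\mathcal R(z)$ holds, and that $|y-\theta(z)|\le W_{k(z)}$. Then:*

*(a) $k(z)\le\kappa(z,y)\le k(z)+3$;*

*(b) if $y$ is accepted at $z$, then $H_{k(z)}(y-\theta(z))\le\delta_{k(z)}$;*

*(c) if $|y-\theta(z)|\le T^{-2}$, then $y$ is accepted at $z$.*

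*Proof.* For $k\ge k(z)$, the window defining $M_k(z,y)$ contains $\theta(z)$ and lies within $2W_k$ of it. Therefore

$$
|M_k(z,y)-d(z;k,\theta(z))|\le2^{k/4}.
$$

By (4), $M_k\ge2^{k/2-1}$ for $k=k(z)$. For $k\ge k(z)+4$ we get $M_k\le2^{(k-3)/2}+2^{k/4}<2^{k/2-1}$. This proves (a).

Now let $k=\kappa(z,y)$, and consider

$$
d(z;k,\theta(z))-\operatorname{Re}d(z;k,y)=2^{-k/2}\sum_j\omega_je^{-\Delta_j(\rho_k+\rho(z))}\big(1-\cos\Delta_j(y-\theta(z))\big).
$$

Since $\rho_k,\rho(z)\le\rho_{k(z)}$, this is at least $2^{k(z)-k/2}H_{k(z)}(y-\theta(z))$. If $y$ is accepted, it is at most $5\cdot2^{k/4}$. With (a), this gives (b).

The same expression is at most $T^{3/2}|y-\theta(z)|$, which is at most $1$ in case (c). Then $\operatorname{Re}D_0(z;k,y)\ge M_k-1-2\cdot2^{k/4}$, so $y$ is accepted. ∎

Let $\mathcal S(u)\in\mathcal C$ be the event that $Q(u)\ge2^{20}$, that $\mathcal R(u)$ holds, and that $|\hat\vartheta_u(u)-\theta(u)|\le W_{k(u)}$.

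**Lemma 9.** *There is an absolute constant $C_0$ such that $Q(u)\ge C_0\Lambda(u)$ implies*

$$
\mathbb P(\mathcal S(u)^c)\le Ce^{-c\sqrt{Q(u)}}.
$$

*Proof.* Write $A,V,Q$ for the values at $u$. Put $k_0=k(u)$, $W=W_{k_0}$ and $E=\hat\vartheta_u-\theta$. Since $W\ge\exp((Q/2)^{1/3})$, a large $C_0$ makes $W$ exceed any fixed polynomial in $A$, $Q$ and $\min\{u,V\}$. By Lemma 7, it suffices to show that $|E(u)|\le W$ outside an event of the stated probability.

The zero path has cost at most $u$, so $|E(u)|\le u(u+1+A)$. This settles the case $u\le V$. Assume from now on that $V<u$.

*The cost of the selected path.* Let

$$
\mathcal D=\{z\in[0,u]:Q(z)<2^{k_0+2}\},\qquad\mathcal B=\{z\in[0,u]\setminus\mathcal D:\mathcal R(z)\text{ fails}\}.
$$

Then $|\mathcal D|\le4QV$. By Lemma 7 and the bound $\log V\le Q^{1/3}$,

$$
\mathbb E|\mathcal B|\le CV\sup_{x\ge Q}xe^{-c\sqrt x}\le Ce^{-c'\sqrt Q}.
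$$

By Markov's inequality, we may work on the event $|\mathcal B|\le1$.

Some admissible path has Lipschitz constant at most $A+1$ and stays within $T^{-2}$ of $\theta$ on $[0,u]$. By Lemma 8(c), it is accepted outside $\mathcal D\cup\mathcal B$. So $\hat\vartheta_u$ has cost at most

$$
\Gamma=A+3+4QV,
$$

and we may assume $8\Gamma^2<W$. Let $\mathcal X$ be the union of $\mathcal D$, $\mathcal B$ and the set of $z\le u$ at which $\hat\vartheta_u(z)$ is not accepted. Then $|\mathcal X|\le2\Gamma$, and $E$ is $2\Gamma$-Lipschitz on $[0,u]$. Hence $|E(\mathcal X)|\le4\Gamma^2$.

*The range of the error.* Suppose that $|E|$ first reaches $W$ at some $u_1\le u$. Then $E([0,u_1])$ contains an interval $I$ of length $W$. Since $W>4\Gamma^2$, there is a point of $[0,u_1]$ outside $\mathcal X$. Lemma 8(b) applies at every such point, so

$$
W\le4\Gamma^2+\sum_{k\ge k_0+2}|\{t\in I:H_k(t)\le\delta_k\}|. \tag{5}
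$$

At a point outside $\mathcal X$ we have $\rho\le\rho_{k_0+2}$, whereas $\rho(u)>\rho_{k_0+1}$. So $\rho$ takes on $\mathcal D$ every value strictly between these two levels. It follows that

$$
\lambda:=\rho_{k_0+1}-\rho_{k_0+2}\le A|\mathcal D|\le\Gamma^2\le W.
$$

As $\log J$ is convex, $J(s+\lambda)/J(s)$ is nondecreasing in $s$. Thus, for all $k\ge k_0+2$,

$$
\sum_j\pi_{kj}e^{-2\Delta_j\lambda}=\frac{J(\rho_k+\lambda)}{J(\rho_k)}\le\frac12.
$$

The indices with $\Delta_j<1/(8W)$ therefore have $\pi_k$-mass at most $e^{1/4}/2<2/3$.

If $H_k(t)\le\delta_k$, the indices with $1-\cos\Delta_jt>6\delta_k$ have mass at most $1/6$. So indices of mass at least $1/6$ satisfy both $\Delta_j\ge1/(8W)$ and $1-\cos\Delta_jt\le6\delta_k$. Integrating over $t$ gives

$$
|\{t\in I:H_k(t)\le\delta_k\}|\le6\max_{j:\,\Delta_j\ge1/(8W)}|\{t\in I:1-\cos\Delta_jt\le6\delta_k\}|\le C2^{-k/8}W.
$$

For large $C_0$, the sum in (5) is therefore at most $W/2$. This contradicts $8\Gamma^2<W$. ∎

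### 4.2 Upper bounds

Put $\mu_l(u)=\sqrt{\hat v(u)}\,d_l(u;\hat k(u),\hat t(u))$, and define $\mu(u)$ in the same way from $d$. We always have $\hat v\le1$ and $|\mu_l|^2\le N^2\hat vQ$.

On $\mathcal S(u)$, Lemma 8(a), the definition of $\kappa$ and (4) give $15/32\le|\mu|\le\sqrt2$ and $|\mu_l-\mu|\le1/32$. Hence, on $\mathcal S(u)$,

$$
\frac1{8Q}\le\hat v\le\frac2Q,\qquad\frac13\le|\mu_l|\le2,\qquad\operatorname{Re}(\mu_l\overline{\mu_{l'}})\ge\frac16. \tag{6}
$$

**Proof of Theorem 1.** Given $\mathcal C$, the variable $P_1-GD_1$ is a sum of independent centred terms. Since $\omega_j\le\min\{1,\Delta_j\}$,

$$
\mathbb E\Big|\frac{Z_j}{\Delta_j}-G(u)\Big|^2=\frac{\operatorname{Var}X_1}{\Delta_j}+|G(u)-\mathbb EX_1|^2\le\frac{C(\mathbb EX_1^2+|G(u)|^2)}{\omega_j}.
$$

By (2), the conditional variance of $P_1-GD_1$ is at most $C(\mathbb EX_1^2+|G|^2)$. Likewise, $D_1$ has conditional mean $d_1$ and variance at most $N^2$.

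On $\mathcal S(u)$, (6) and Chebyshev's inequality show that the indicator in $\hat G$ vanishes with conditional probability at most $36N^2\hat v$. Consequently,

$$
\mathbb E\big[|\hat G(u)-G(u)|^2\mid\mathcal C\big]\le C(\mathbb EX_1^2+|G(u)|^2)\,\hat v(u)+|G(u)|^21_{\mathcal S(u)^c}. \tag{7}
$$

If $Q(u)\ge C_0\Lambda(u)$, apply (6) and Lemma 9. Otherwise, use $\hat v\le1\le C_0\Lambda/Q$. ∎

Now let $X\in\mathcal L(\epsilon,K)$, so that $|G|\le K$. Let $\check g$ be the estimator built from a $\mathcal C$-measurable set $\mathcal A$, and put $B=\bigcup_iB_i$. Since $\int_B\hat v\le1$ and the tests are conditionally independent of $\hat G$, (7) gives

$$
\mathbb E[\|\check g-g\|^2\mid\mathcal C]\le C. \tag{8}
$$

**Lemma 10.** *Let $m>0$ and $0<r\le1/3$. Put*

$$
\mathcal U=\{u\in\mathcal A\cap[0,m]:\mathcal S(u)\text{ holds}\},\qquad b=\int_{[0,\infty)\setminus\mathcal U}|G|^2(1+\hat vQ\,1_B)\,du.
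$$

*On the event where*

$$
\hat V(m)\le3r\qquad\text{and}\qquad\int_B\hat v\,1\{\hat v>2r\}\,du\le r, \tag{9}
$$

*we have $\mathbb E[\|\check g-g\|^2\mid\mathcal C]\le C(r+b)$.*

*Proof.* We condition on $\mathcal C$ throughout and work on the positive frequency axis. By (9), $\mathcal U\subset B\cup\{0\}$, so the loss outside $B$ is at most $b$. Put

$$
s_i=\int_{B_i\cap\mathcal U}|G|^2,\qquad b_i=N^2\int_{B_i\setminus\mathcal U}|G|^2(1+\hat vQ),
$$

and let $p_i$ be the probability of retaining $B_i$. By (7), the risk on $B_i$ is at most

$$
Cp_iv_i+b_i+(1-p_i)s_i. \tag{10}
$$

*Moments of the tests.* For $l\ge2$, write $\sqrt{\hat v}P_l=\mu_lG+\xi_l$. The $\xi_l$ are independent and centred. Let $\gamma=|G'|+|G|^2$, which is bounded. Then

$$
\Delta_j^{-2}|\mathbb E Z_j^2e^{ixZ_j}|=\Delta_j^{-2}|\phi_j''(x)|\le\gamma(x)/\omega_j.
$$

By (2), $\mathbb E\|\xi_l\|^2_{L^2(B_i)}\le Cv_i$. By (2) and Cauchy–Schwarz, for $f\in L^2(B_i)$,

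$$
\mathbb E|\langle\xi_l,f\rangle|^2\le N^2\iint_{B_i^2}|f(u)f(u')|\sqrt{\hat v(u)\hat v(u')}\,\gamma(u-u')\,du\,du'\le\lambda_i\|f\|^2,
$$

where

$$
\lambda_i^2=N^4\iint_{B_i^2}\hat v(u)\hat v(u')\gamma(u-u')^2\,du\,du'\le Cv_i^2.
$$

Also $\|\mu_lG\|^2_{L^2(B_i)}\le4s_i+b_i$. Expanding the inner product defining $U_{i,s}$ and using (6), we obtain

$$
\frac{s_i}6-b_i\le\mathbb EU_{i,s}\le4s_i+b_i,\qquad\operatorname{Var}U_{i,s}\le C\lambda_i(s_i+b_i+v_i). \tag{11}
$$

*Blocks with $v_i<3r$.* If $s_i\ge12(v_i+b_i)$, then (11) and Chebyshev's inequality give $1-p_i\le Cv_i/s_i$. So in every case (10) is at most $C(v_i+b_i)$. These blocks contribute at most $C(r+b)$.

*Blocks with $v_i\ge3r$.* They lie beyond $m$, so $s_i=0$. Split $G'=i\mathcal F(xg)$ at $|x|=\varrho\ge1$. The inner part has squared $L^2$ norm at most $C\varrho^2$. The outer part is uniformly bounded by $K\varrho^{-\epsilon}$. Since also $\int|G|^4\le C$, (9) gives, for every $u$,

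$$
\int_{B_i}\hat v(u')\gamma(u-u')^2\,du'\le C(r+r\varrho^2+v_i\varrho^{-2\epsilon}).
$$

Choosing $\varrho^{2+2\epsilon}=v_i/r$ yields

$$
\lambda_i\le Cv_i(r/v_i)^{\epsilon/(2+2\epsilon)}.
$$

If $b_i\ge v_i/2$, then $p_iv_i\le2b_i$. Otherwise, by (11), each of the $L$ independent tests passes with probability at most $C\lambda_i/v_i$. The choice of $L$ then gives $p_iv_i\le Cr^2/v_i$. Summing over the dyadic values $v_i\ge3r$ again gives $C(r+b)$. ∎

**Proof of Theorem 3(i).** Fix $m\ge1$, put $r_m=V(m)+\int_m^\infty|G|^2$, and define $\bar u$ by $V(\bar u)=16$. The function $f=1/Q$ satisfies $|f'|\le2\tau|G|f$. Hence $f\le(1+2\tau K)V(m)$ on $[0,m]$. For $m\le u\le\bar u$,

$$
\sqrt{f(u)}\le\sqrt{f(m)}+\tau\int_m^{\bar u}|G|\sqrt f\le\sqrt{f(m)}+4\tau\sqrt{r_m}.
$$

So there is $C_1=C_1(K,\tau)\ge1$ such that $1/Q\le r:=C_1r_m$ on $[0,\bar u]$.

By (8), we may assume that $r$ is smaller than any prescribed constant. Then $m<\bar u$. As $\Lambda\le\log^3(e+K+16)$ on $[0,\bar u]$, Lemma 9 applies throughout this interval. The variable $Y=\int_0^{\bar u}Q\,1_{\mathcal S(u)^c}\,du$ therefore satisfies

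$$
\mathbb EY\le C\int_0^{\bar u}Q^{-3}\le Cr^2.
$$

By Markov's inequality and (8), the event $Y>r$ contributes at most $Cr$ to the risk.

On $\{Y\le r\}$, the frequencies in $[0,\bar u]$ where $\mathcal S$ fails have measure at most $r$. By (6),

$$
\hat V(m)\le2V(m)+r\le3r,\qquad\hat V(\bar u)\ge(16-r)/8>1.
$$

Thus $B\subset[0,\bar u]$. On this interval $\hat v>2r$ only where $\mathcal S$ fails, so (9) holds. Finally, $b\le3\int_m^\infty|G|^2+2K^2Y\le Cr$. Lemma 10 and the inequality $q\le CQ$ complete the proof. ∎

**Proof of Theorem 3(ii).** Put $r=\int_m^\infty|G|^2+m/\min_{[0,m]}Q+1/m$, which we may again assume small. On $[0,m]$ we have $Q\ge m/r$ and $V\le r$. As above, $Y=\int_0^mQ\,1_{\mathcal S(u)^c}\,du$ satisfies $\mathbb EY\le Cr^2$, and the event $Y>r$ contributes at most $Cr$.

On $\mathcal A\cap(m,\infty)$ we have $\hat v\le1/m\le r$. Together with (6), this shows that $Y\le r$ implies (9).

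For $u\le m$, the event $\mathcal S(u)$ gives $u\hat v(u)\le2r\le1$, so that $u\in\mathcal A$. Hence $[0,m]$ contributes at most $2K^2Y$ to $b$.

For $u>m$ we claim that $\mathbb E[\hat v(u)Q(u)1_{\mathcal A}(u)]\le C$. If $Q(u)\le u$, this follows from the definition of $\mathcal A$. Otherwise $Q(u)>u\ge C_0\Lambda(u)$, because $u\ge1/r$ is large, and the claim follows from (6) and Lemma 9. Therefore $\mathbb Eb\le Cr$, and Lemma 10 applies. ∎

**Proof of Proposition 4.** We have $\mathcal G\subset\mathcal L(2,K')$ for some constant $K'$, and $\|g-g_m\|^2\le Cm^{1-2a}$. By (8), we may assume that $m^*$ is large, so that equality holds in (3). For bounded gaps, take $m=m^*$ in Theorem 3(i).

In cases (pol) and (exp), choose $C_*$ such that $\bar\rho(C_*m)\ge\bar\rho(m)+3/2$ for all $m\ge1$. Take $m=m^*/C_*$. Since $\omega_je^{3\Delta_j}\ge\Delta_j$,

$$
\min_{[0,m]}Q\ge J(\bar\rho(m))\ge\sum_j\Delta_je^{-2\Delta_j\bar\rho(m^*)}=(m^*)^{2a}.
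$$

Now apply Theorem 3(ii), noting that $1/m\le m^{1-2a}$ because $a\le1$. ∎

### 4.3 Lower bounds

Let $\mathbb P^\eta_\Delta$ denote the law of $X_\Delta$ under (A).

**Lemma 11.** *Let $\eta$ be even, with $\eta\ge c_0(1+|x|)^{-6}$ and $\int(|x|+x^4)\eta\le K$, where $0<c_0\le1\le K$. Let $h$ be real and integrable, with $|h|\le\eta$. Suppose that $\mathcal Fh$ is supported in a compact set $S\not\ni0$, and that its derivatives of order $0$ to $3$ are bounded by $\delta$. If $\rho\ge s$ on $S$ for both $\eta$ and $\eta+h$, then*

$$
\chi^2(\mathbb P_\Delta^{\eta+h},\mathbb P_\Delta^\eta)\le CK^9c_0^{-1}|S|\,\delta^2\Delta(1+\Delta)^{10}e^{-2\Delta s},
$$

*with an absolute constant $C$.*

*Proof.* Under $\eta$, split off from $X_\Delta$ an independent compound Poisson variable with Lévy density $(\Delta\wedge1)c_0(1+|x|)^{-6}$. The remainder is centred with variance at most $K\Delta$. It lies in $[-\sqrt{2K\Delta},\sqrt{2K\Delta}]$ with probability at least $1/2$. Keeping only the event of exactly one jump gives

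$$
\mathbb P_\Delta^\eta(dx)\ge c\,c_0K^{-3}\Delta(1+\Delta)^{-4}(1+|x|)^{-6}\,dx.
$$

Since $\int h=0$, the difference of the two characteristic functions equals

$$
\Delta\,\mathcal Fh\int_0^1e^{\Delta(\Psi+t\mathcal Fh)}\,dt.
$$

It is supported in $S$, and its derivatives of order $0$ to $3$ are bounded by $CK^3\delta\Delta(1+\Delta)^3e^{-\Delta s}$. So the difference of the two laws has a density $f$. By Plancherel's formula,

$$
\int(1+|x|)^6f^2\le CK^6|S|\delta^2\Delta^2(1+\Delta)^6e^{-2\Delta s}.
$$

Combining this with the lower bound on $\mathbb P^\eta_\Delta$ proves the lemma. ∎

Fix an even Schwartz function $\psi\ne0$ with $\mathcal F\psi\ge0$ supported in $[-\frac12,\frac12]$. Let $\eta_*$ be the probability density proportional to $(1+x^2)^{-3}*\psi^2$. It is even and comparable to $(1+|x|)^{-6}$. Its Fourier transform is nonnegative and supported in $[-1,1]$.

**Proof of Theorem 5.**

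*The base process.* Take $\eta=\eta_0+\lambda\eta_*$, where in the three cases respectively

$$
\eta_0(x)=\frac\beta{2|x|}e^{-|x|\sqrt{2/c_\phi}},\qquad\eta_0(x)=\lambda|x|^{-1-\alpha}e^{-|x|},\qquad\eta_0=0.
$$

In the first case, $\eta_0$ contributes $\frac\beta2\log(1+c_\phi u^2/2)$ to $\rho$. In the second, it contributes a quantity comparable to $\lambda\min\{u^2,|u|^\alpha\}$. The term $\lambda\eta_*$ contributes at most $C\lambda\min\{u^2,1\}$.

For a small fixed $\lambda$, we therefore have $\rho\le\bar\rho$ everywhere and $\rho\le\bar\rho-c$ for $|u|\ge1$. The identity $\int_0^\infty x^{-\alpha}e^{-(1-iu)x}dx=\Gamma(1-\alpha)(1-iu)^{\alpha-1}$, and its analogue for $\alpha=0$, give $|\mathcal Fg(u)|\le C|u|^{-a}$.

In cases (pol) and (exp), choose $C_*\ge1$ such that $\rho(u)\ge\bar\rho(m)+6$ whenever $m\ge1$ and $|u|\ge C_*m$. In case (cp), take $C_*=1$. Put $M=\lceil C_*m^*\rceil$.

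*A packing by flat polynomials.* For $y\in\mathbb R^M$, let $p_y(x)=\sum_{k=1}^My_k\cos((M+k)x)$. Let $\mathcal Y$ be the set of $y$ such that

$$
|y_k|\le1\quad(1\le k\le M),\qquad|p_y(\pi l/(8M))|\le\sqrt M\quad(1\le l\le16M).
$$

Bernstein's inequality $\|p_y'\|_\infty\le2M\|p_y\|_\infty$ shows that $\|p_y\|_\infty\le2\sqrt M$ on $\mathcal Y$.

Šidák's inequality (1967) states that the standard Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. So $\mathcal Y$ has Gaussian measure at least $2^{-17M}$. A Euclidean ball of radius $c\sqrt M$ has Gaussian measure at most $(c\sqrt e)^M$. For a small absolute $c$, a maximal $c\sqrt M$-separated subset of $\mathcal Y$ therefore has at least $8^M$ points.

*The alternatives.* For these points put $h_y=\delta\psi p_y$, with $\delta=c_2M^{-a}$ and $c_2$ small. Since $a>1/2$, we have $|h_y|\le\eta$.

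The transform $\mathcal Fh_y$ is a sum of translates of $\mathcal F\psi$ with essentially disjoint supports. It is supported in $S=\{M\le|u|\le3M\}$, and its derivatives of order $0$ to $3$ are bounded by $C\delta$. Hence all the densities $\eta+h_y$ define processes in $\mathcal G$ when $K$ is large. By Plancherel's formula, they are pairwise separated by

$$
\|xh_y-xh_{y'}\|^2\ge c\delta^2M.
$$

In cases (pol) and (exp), apply Lemma 11 with $s=\bar\rho(m^*)+5$, and use $(1+\Delta)^{10}\le e^{10\Delta}$. In case (cp), apply it with $s=0$ and use the bound on the gaps. In all cases, (3) bounds the Kullback–Leibler divergence of each alternative from the base process by

$$
CM\delta^2\sum_j\Delta_je^{-2\Delta_j\bar\rho(m^*)}\le Cc_2^2M\le M\log2.
$$

By Fano's inequality, every test among the alternatives has average error probability at least $1/3$. The minimax risk is therefore at least $c\delta^2M\ge c(m^*)^{1-2a}$. ∎

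**Proof of Theorem 6(i) and (ii).** For each integer $n_0$, we construct a sequence of designs and of pairs $\eta_1$, $\eta_2=\eta_1+h$ in the relevant class. The corresponding functions $g_1,g_2$ will satisfy

$$
R(g_1)\to0,\qquad R(g_2)\le C/n_0,\qquad\|g_1-g_2\|\ge c,
$$

with $c,C$ independent of $n_0$. The $\chi^2$ divergence of the sample law $\mathbb P_2$ from $\mathbb P_1$ will stay bounded along the sequence.

This suffices. An estimator with bounded ratio converges to $g_1$ in $\mathbb P_1$-probability. Since $\mathbb P_2(\cdot)^2\le(1+\chi^2)\mathbb P_1(\cdot)$, it does so in $\mathbb P_2$-probability too. Its risk at $g_2$ is then asymptotically at least $c^2$, which is impossible for large $n_0$.

Fix an even Schwartz function $f_0$ with $|f_0|\le\eta_*/2$. Choose it so that $\mathcal Ff_0\ge0$ is supported in $\{2\le|u|\le8\}$ and equals some $c_1>0$ on $\{4\le|u|\le6\}$. Recall that $1+\chi^2$ is multiplicative over independent observations.

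*(i)* Let $\tau\to\infty$, and take

$$
\eta_1=\eta_*-\tau^{-1/2}f_0,\qquad h(x)=\tfrac12\eta_*(x)\sin5x.
$$

Use $n_0$ gaps of length $1$ and $\lceil\tau^2e^{2\tau}\rceil$ gaps of length $\tau$.

Both processes have $\rho=1-\mathcal F\eta_*+\tau^{-1/2}\mathcal Ff_0$. This is at most $2$ everywhere and at most $1$ on $[0,1]$. On the support of $\mathcal Fh$ it equals $1+c_1\tau^{-1/2}$.

Taking $m=1$ gives $R(g_1)\le C/\tau$, and taking $m=8$ gives $R(g_2)\le C/n_0$. The distance $\|xh\|$ is a positive constant. By Lemma 11, the individual divergences sum to at most $Cn_0+C\tau^{13}e^{-2c_1\sqrt\tau}$.

*(ii)* Let the integer $w$ tend to infinity, and put $\lambda=\log^2w$. Take

$$
\zeta(x)=\eta_*(w(x-\sqrt w))+\eta_*(w(x+\sqrt w)),
$$

$$
\eta_1(x)=\lambda w(\eta_*-f_0)(wx)+\zeta(x),\qquad h(x)=\zeta(x)\cos(5wx).
$$

Use $n_0w^2$ gaps of length $1/w$ and $\lceil w^2e^{2\lambda}\rceil$ gaps of length $1$.

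Scaling gives $\int\zeta=2/w$, $\int x^2\zeta\to2$ and $\|x\zeta\|^2\to2\|\eta_*\|^2$. The first summand of $\eta_1$ contributes $O(\lambda^2/w)$ to the functional defining $\mathcal L(0,K)$. So both processes belong to that class. As $\mathcal F\zeta$ is supported in $[-w,w]$, we have $\|xh\|^2=\|x\zeta\|^2/2\ge c$.

For both processes, $\rho\le2\lambda+1$ everywhere and $\rho\le\lambda+1$ on $[0,w]$. On $S=\{4w\le|u|\le6w\}$, which supports $\mathcal Fh$, we have $\rho\ge(1+c_1)\lambda$.

Taking $m=w$ and using the long gaps gives $R(g_1)\le C\lambda^2/w$. Taking $m=8w$ and using the short gaps, for which $Q\ge cn_0w$, gives $R(g_2)\le C/n_0$.

Lemma 11 applies with $c_0=cw^{-5}$ and with $K,\delta\le Cw$. The divergences of the long increments thus sum to at most $w^Ce^{-2c_1\lambda}$, which tends to $0$. The short increments are functions of the Poisson process of jumps over a total time $n_0w$. For them,

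$$
1+\chi^2\le\exp\Big(n_0w\int h^2/\eta_1\Big)\le\exp\Big(n_0w\int\zeta\Big)=e^{2n_0}.\qquad∎
$$

**Proof of Theorem 6(iii).** Fix rationally independent gaps $\Delta_1,\dots,\Delta_n\in[\frac12,1]$. For an integer $k$, put $u=2\pi k$. For $\iota\in\{0,1\}$ and $s\in[0,S]$, consider

$$
X_t=\frac{st+B_t+Y_t}{k}+\Big(1+\frac\iota{2k}\Big)\Pi_t.
$$

Here $B$ is a standard Brownian motion, $Y$ is a symmetric simple random walk with jump rate $k$, and $\Pi$ is a unit Poisson process. The three are independent.

For $k\ge S$, the quantities $\mathbb EX_1^2$ and $A(u)$ are bounded by an absolute constant. Also $\rho(u)=2\pi^2+2\iota$, so $Q(u)\ge cn$. For fixed $S$, we have $G(u)\to(-1)^\iota$ as $k\to\infty$, uniformly in $s$.

Give $s$ the uniform prior on $[0,S]$, and let the subscript $j$ denote increments. Then

$$
kZ_j=Y_j+k\Pi_j+y_j,\qquad y_j=s\Delta_j+B_j+\iota\Pi_j/2.
$$

As $k\to\infty$, the law of $(Y_j)$ becomes invariant in total variation under each fixed integer shift. The law of $(y_j,\Pi_j)_j$ does not depend on $k$. So replacing the $y_j$ by their fractional parts changes the law of the sample by $o(1)$ in total variation.

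As $S\to\infty$, Weyl's equidistribution theorem shows that $(s\Delta_j)_j$ modulo $1$ converges weakly to the uniform law on the torus. After adding the Gaussian vector $(B_j)$, the convergence holds in total variation, also conditionally on $\Pi$.

Choosing $S$ and then $k$ large, the two mixtures for $\iota=0$ and $\iota=1$ are therefore arbitrarily close in total variation. Every estimator of $G(u)$ thus has maximal risk at least $c$, whereas the proposed bound is $C/n$. Taking $n$ large gives a contradiction. ∎
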